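\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Lipschitz normal embeddings of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Schubert varieties of a compact Hermitian symmetric space are Lipschitz normally embedded, and that all but finitely many simple groups have a Schubert variety that is not. We also give a metric characterization of multiplicity-free subvarieties, determine the Lipschitz normally embedded toric germs, and prove a Bertini theorem.
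\end{abstract}

\maketitle

\section{Introduction}

\noindent
Lipschitz normally embedded (LNE) sets, whose inner and outer metrics are equivalent, were introduced by Birbrair and Mostowski \cite{BMo} (see the survey \cite{FP}). Neumann, Pedersen and Pichon characterized the LNE normal surface germs \cite{NPP1} and proved that a rational surface singularity is LNE exactly when it is minimal \cite{NPP2}. Much less is known in higher dimension. There the main examples are the varieties of general, symmetric or skew-symmetric matrices of bounded rank, treated by Kerner, Pedersen and Ruas \cite{KPR} after the case of the determinant \cite{KKKL}. These are open subsets of Schubert varieties, which raises the question of whether every Schubert variety is LNE (compare the open problems that close \cite{FP}).

\noindent
We answer this question in Theorems \ref{free}, \ref{long} and \ref{classical}. The answer is yes in Grassmannians and in all compact Hermitian symmetric spaces. In these spaces we prove more: the translates of a subvariety are LNE with a common constant if and only if its homology class is multiplicity-free. The answer is no in general. Among the flag varieties attached to a long simple root, the Hermitian symmetric ones are the only ones whose Schubert varieties are all LNE. There are also counterexamples in two-step flag varieties of type A and in symplectic Grassmannians. Corollaries \ref{cor1}, \ref{cor2} and \ref{cor3} list some consequences.

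\noindent
Two further results hold in every dimension. Theorem \ref{bertini} shows that a general hyperplane section of an LNE germ is LNE; sections of dimension one were used as a test by Denkowski and Tib\u ar \cite{DT}. Theorem \ref{toric} decides from the exponents of a toric germ, normal or not, whether it is LNE.

\noindent
Fernandes and Sampaio \cite{FS} proved that the tangent cone of an LNE germ is reduced and LNE. The appendix to \cite{FS} shows that the converse fails. We obtain a converse by letting the centre of the dilations move (Theorem \ref{criterion}). This criterion is a relative of the arc criterion of \cite{BMe} and of the link criterion of \cite{MS}, but it does not involve the inner distance, so it can be checked by algebraic geometry. Its easy half and Lemma \ref{mult} adapt arguments of \cite{FS}. Our use of a Borel fixed point of the Hilbert scheme follows Brion \cite{Br} and Cartwright and Sturmfels \cite{CS}.

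\noindent
We do not classify all flag varieties, and we leave the following questions open.

\medskip
\noindent
\emph{Which of the symplectic Grassmannians not covered by Theorem \ref{classical}, and of the two flag varieties of $F_4$ attached to a short simple root, contain a Schubert variety that is not LNE?}

\noindent
\emph{What is the least $n$ such that the variety of complete flags of $\C^n$ contains one?}
\medskip

\noindent
Let $X$ be a subset of a Riemannian manifold. We say that $X$ is \emph{$C$-LNE} if any two points $x,y\in X$ are joined by a path in $X$ of length at most $C\dist(x,y)$. The members of a family are \emph{uniformly LNE} if they are $C$-LNE for a common $C$. A germ $(X,0)$ is LNE if there is $C$ such that the same condition holds for all $x,y\in X$ close enough to $0$. This does not depend on the metric or on the coordinates.

\noindent
We denote by $\BB(x,\rho)$ the closed ball of $\R^N$ with centre $x$ and radius $\rho$. Closed sets $X_j\subset\R^N$ \emph{converge} to a closed set $W$ if every point of $W$ is a limit of points $x_j\in X_j$, and every accumulation point of a sequence $x_j\in X_j$ lies in $W$. Every sequence of closed sets has a convergent subsequence.

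\begin{definition}
Let $(X,0)\subset(\R^N,0)$ be a closed germ. A \emph{limit of dilations} of $(X,0)$ is a limit of sets $(X-p_j)/r_j$, where $p_j\in X$, $p_j\to0$, $r_j>0$ and $r_j\to0$.
\end{definition}

\begin{remark}\label{diam}
Let $(X_s)$ be a globally subanalytic family of compact subsets of $\R^N$. There is $c>0$ such that any two points of a connected component of $X_s$ are joined in $X_s$ by a path of length at most $c\operatorname{diam}X_s$. This follows from the quasi-convex decomposition with parameters of Kurdyka and Parusi\'nski \cite{KP}.
\end{remark}

\noindent
Let $G$ be a connected complex semisimple group of adjoint type. Let $B\subset P$ be a Borel subgroup and a parabolic subgroup. The \emph{Schubert varieties} of $M=G/P$ are its irreducible closed $B$-stable subsets. They all contain the base point, and their classes form a basis of $H_*(M,\Z)$. A pure-dimensional algebraic subset of $M$, taken with its reduced structure, is \emph{multiplicity-free} if all the coefficients of its class in this basis are $0$ or $1$. Brion \cite[Theorem 1]{Br} proved that an irreducible multiplicity-free subvariety has a flat degeneration in $M$ to a reduced Cohen--Macaulay union of Schubert varieties.

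\noindent
We say that $M$ is \emph{Hermitian symmetric} if the unipotent radical of $P$ is abelian. Grassmannians, Lagrangian Grassmannians, quadrics and products of these are examples. In this case the base point is the origin of a dense open cell $U\simeq\C^N$, and $G$ contains the translations and the homotheties of $U$. We give $U$ a Euclidean metric. We give $M$ a metric invariant under a maximal compact subgroup of $G$; this subgroup acts transitively on $M$.

\noindent
Let $A$ be a finite set that generates the group $\Z^d$ and lies in an open half-space bounded by a linear hyperplane. The \emph{toric variety} $X_A\subset\C^A$ is the closure of $\{(\tau^a)_{a\in A}:\tau\in(\C^*)^d\}$. A \emph{weight} is a linear form $w:\R^d\to\R$ that is positive on $A$. Given $\rho\in\R$, we set
\[
A(w,\rho)=\{a\in A: w(a)\le\rho\}.
\]
A subgroup $L$ of $\Z^d$ is \emph{saturated} if $\Z^d/L$ has no torsion.

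\section{Limits of dilations}

\begin{lemma}\label{split}
Let $(X_s)$ be a globally subanalytic family of compact subsets of $\R^N$. Let $X_j$ be members of this family and let $x_j\ne y_j$ be points of $X_j$. Let $d_j\le\infty$ be their inner distance in $X_j$ and set $\delta_j=|x_j-y_j|$. Assume that $\delta_j\to0$ and $d_j/\delta_j\to\infty$. Then there are $p_j\in X_j$ and $r_j\to0$ such that $|p_j-x_j|\to0$ and a subsequence of $(X_j-p_j)/r_j$ converges to a disconnected set.
\end{lemma}

\begin{proof}
Let $c$ be the constant of Remark \ref{diam} for the family of the sets $X_s\cap\BB(x,\rho)$. Set $R_j=\min\{\delta_j^{-1/2},d_j/(4c\delta_j)\}$. Then $R_j\to\infty$ and $R_j\delta_j\to0$. For large $j$, the points $x_j$ and $y_j$ lie in different components of $X_j\cap\BB(x_j,R_j\delta_j)$. Let $X_j'$ be the component of $x_j$ and let $X_j''$ be the union of the others. Both sets are compact. Hence $h=\dist(\cdot,X_j'')$ has a positive minimum on $X_j'$. Moreover, $h(x_j)\le\delta_j$.

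\noindent
We select $p_j$ by the procedure known as Hofer's lemma. Start with $p=x_j$. If there is $p'\in X_j'$ such that $|p'-p|\le R_jh(p)/4$ and $h(p')<h(p)/2$, replace $p$ by $p'$ and repeat. The procedure stops at a point $p_j$ such that $|p_j-x_j|\le R_j\delta_j/2$. Set $r_j=h(p_j)\le\delta_j$. The ball $\BB(p_j,R_jr_j/4)$ is contained in $\BB(x_j,R_j\delta_j)$, and $h\ge r_j/2$ on its intersection with $X'_j$.

\noindent
Along a subsequence, $(X_j'-p_j)/r_j$ and $(X_j''-p_j)/r_j$ converge to sets $W'$ and $W''$, and $(X_j-p_j)/r_j$ converges to $W'\cup W''$. The set $W'$ contains $0$, the set $W''$ meets the unit sphere, and $\dist(W',W'')\ge1/2$.
\end{proof}

\begin{theorem}\label{criterion}
A closed subanalytic germ is LNE if and only if all its limits of dilations are connected.
\end{theorem}

\begin{proof}
If $(X,0)$ is not LNE, apply Lemma \ref{split} to a compact representative of $X$. Assume that $(X,0)$ is LNE and that $(X-p_j)/r_j$ converges to $W$. Two points of $W$ are limits of points of $(X-p_j)/r_j$, which are joined in this set by paths of bounded length. By the Arzel\`a--Ascoli theorem, a subsequence of these paths converges to a path in $W$.
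\end{proof}

\begin{theorem}\label{bertini}
Let $(X,0)\subset(\C^N,0)$ be an LNE complex analytic germ. Then $(X\cap H,0)$ is LNE for all $H$ in a dense Zariski open set of hyperplanes through $0$.
\end{theorem}

\begin{proof}
Partition $X\setminus\{0\}$, near $0$, into finitely many complex manifolds $\Sigma$ with pure-dimensional analytic closures. Consider the limits of the pairs $([x_j],H_j)$, where $x_j\in\Sigma$ tends to $0$, $[x_j]$ is its class in $\PP^{N-1}$, and $H_j$ is a hyperplane that contains $T_{x_j}\Sigma$. By a theorem of L\^e and Teissier \cite[Th\'eor\`eme 2.1.1]{LT}, these limits form a finite union of conormal varieties of subvarieties $V_i$ of $\PP^{N-1}$. Fix an algebraic Whitney stratification of $\PP^{N-1}$ compatible with all the $V_i$. Let $H$ be a hyperplane such that $\PP(H)$ is transversal to all its strata.

\noindent
Set $Y=X\cap H$. Let $W'=\lim\,(Y-p_j)/r_j$ be a limit of dilations of $Y$. By Theorem \ref{criterion}, we must show that $W'$ is connected. If $p_j/r_j$ has a bounded subsequence, $W'$ is a translate of the tangent cone of $Y$, which is connected. Hence we can assume that $r_j=o(|p_j|)$, that $[p_j]$ converges to a point $u\in\PP(H)$, and that $(X-p_j)/r_j$ converges to a set $W$. This set is connected.

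\noindent
Let $T\subset\C^N$ be the tangent space, along the line $u$, of the cone over the stratum of $u$. By transversality there is $\xi\in T\setminus H$. By Whitney's condition (a), every hyperplane conormal to some $V_i$ at $u$ contains $T$. Hence $\xi$ belongs to every limit of spaces $T_{x_j}\Sigma$ such that $x_j\to0$ and $[x_j]\to u$.

\noindent
Fix $R>0$. It follows that there are $\varepsilon_j\to0$ such that $\dist(\xi,T_x\Sigma)\le\varepsilon_j$ for every $\Sigma$ and every $x\in\Sigma\cap\BB(p_j,(1+2|\xi|)Rr_j)$. We claim that
\begin{equation}\label{slide}
\dist(x+s\xi,X)\le\varepsilon_j|s|\quad\text{for }x\in X\cap\BB(p_j,Rr_j),\ s\in\C,\ |s|\le Rr_j.
\end{equation}
Since the tangent spaces are complex, it is enough to consider $s\ge0$. Let $\varphi(s)$ be the left-hand side, and let $x'\in X$ be a point where this distance is attained. Moving $x'$ inside its manifold $\Sigma$ with a velocity $\varepsilon_j$-close to $\xi$, we get $\varphi(s+\eta)\le\varphi(s)+\varepsilon_j\eta+o(\eta)$ as $\eta\to0^+$. Since $\varphi$ is Lipschitz and $\varphi(0)=0$, the claim follows.

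\noindent
By (\ref{slide}), $W+\C\xi=W$. Hence $W\cap H$ is the image of $W$ under the projection along $\xi$, and is connected. Clearly $W'\subset W\cap H$. It remains to prove the opposite inclusion.

\noindent
Let $l$ be the linear form with kernel $H$ such that $l(\xi)=1$. Let $v\in W\cap H$ be the limit of $(x_j-p_j)/r_j$, where $x_j\in X$. Then $l(x_j)=o(r_j)$. Take $R>|v|+1$. Starting with $x=x_j$, replace $x$ repeatedly by a point of $X$ nearest to $x-l(x)\xi$. By (\ref{slide}), for large $j$ each step moves $x$ by at most $(|\xi|+1)|l(x)|$ and divides $|l(x)|$ by at least $2$. The iterates converge to a point of $Y$ at distance $o(r_j)$ from $x_j$. Hence $v\in W'$.
\end{proof}

\begin{theorem}\label{toric}
The germ $(X_A,0)$ is LNE if and only if $A(w,\rho)$ generates a saturated subgroup of $\Z^d$ for every weight $w$ and every $\rho\in\R$.
\end{theorem}

\begin{proof}
Assume that the condition fails for $(w,\rho)$. After a small change of $w$ and $\rho$ that preserves $A(w,\rho)$, the weight $w$ is injective on $A$. List the elements $a_1,a_2,\ldots$ of $A$ by increasing weight. Let $L_k$ be the group generated by $a_1,\ldots,a_k$. Let $k$ be the largest index such that $L_k$ is not saturated, and set $a=a_{k+1}$. Then $a\notin L_k$. Moreover, $a$ lies in the rational span of $L_k$, since otherwise $L_k$ would be a direct summand of the saturated group $L_{k+1}$. Hence there is a relation $na=\sum_{i\le k}n_ia_i$ with $n>0$, and there is $\zeta\in(S^1)^d$ such that $\zeta^m=1$ for $m\in L_k$ and $\zeta^a\ne1$.

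\noindent
As $t\to0^+$, the distance between the points $(t^{w(b)})_{b\in A}$ and $(\zeta^bt^{w(b)})_{b\in A}$ is $O(t^{w(a)})$. Suppose that they are joined in $X_A$ by a path of length $O(t^{w(a)})$. Along this path $x_{a_i}=t^{w(a_i)}(1+o(1))$ for $i\le k$. The equation $x_a^n=\prod x_{a_i}^{n_i}$ gives $(x_a/t^{w(a)})^n=1+o(1)$. Hence $x_a/t^{w(a)}$ stays close to a single $n$-th root of unity. This is absurd, since it goes from $1$ to $\zeta^a$.

\noindent
Assume now that the condition holds. By density and the Arzel\`a--Ascoli theorem, it is enough to join two distinct points $x=(\tau^a)_a$ and $y=(\sigma^a)_a$ such that $|x_a|<1$ for all $a$. Set $r=|x-y|$. Let $R\ge2$ be a constant, to be fixed below, and set $A_0=\{a\in A:|x_a|\ge Rr\}$. The form $w(m)=-\log|\tau^m|$ is a weight and $A_0=A(w,-\log Rr)$. Hence the group $L$ generated by $A_0$ is saturated.

\noindent
For $a\in A_0$, let $\lambda(a)$ be the principal logarithm of $y_a/x_a$. Then
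\begin{equation}\label{logs}
|\lambda(a)|\le 2r/|x_a|\le 2/R.
\end{equation}
If $\sum_{a\in A_0} n_aa=0$, then $\sum n_a\lambda(a)\in2\pi i\Z$. Fix, for each subset of $A$, a basis of the group of its relations. If $R$ is large enough, depending only on $A$, (\ref{logs}) shows that $\sum n_a\lambda(a)=0$ for the relations of the basis. Hence $\lambda$ defines a homomorphism $L\to\C$ such that $e^{\lambda(m)}=(\sigma/\tau)^m$.

\noindent
Fix a basis of a complement of $L$ in $\Z^d$, depending only on $A_0$. Extend $\lambda$ to $\Z^d$ by taking the principal logarithm of $(\sigma/\tau)^m$ on this basis. There is $K$, depending only on $A$, such that $|\operatorname{Im}\lambda(a)|\le K$ for all $a\in A$. The path $s\mapsto(x_ae^{s\lambda(a)})_a$, $0\le s\le1$, joins $x$ to $y$ in $X_A$. The modulus of its coordinate of index $a$ is monotone, so this coordinate has length at most
\[
\bigl||x_a|-|y_a|\bigr|+|\operatorname{Im}\lambda(a)|\max\{|x_a|,|y_a|\}.
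\]
By (\ref{logs}), this is at most $4r$ if $a\in A_0$. It is at most $r+K(R+1)r$ otherwise.
\end{proof}

\begin{lemma}\label{mult}
Let $Y_j\subset\C^N$ be uniformly LNE algebraic sets of pure dimension $d$ and bounded degree. If the reduced cycles $Y_j$ converge to a cycle $\sum m_iW_i$, where the $W_i$ are distinct irreducible varieties and $m_i>0$, then $m_i=1$ for all $i$.
\end{lemma}

\begin{proof}
The case $d=0$ is clear. Choose a point of $W_i$ at which the support of the limit is smooth. In suitable linear coordinates, this point has a neighbourhood $\Delta'\times\Delta''\subset\C^d\times\C^{N-d}$ in which the support is the graph of a holomorphic map $\Delta'\to\Delta''$ with relatively compact image. For large $j$, the set $Y_j\cap(\Delta'\times\Delta'')$ is a branched covering of $\Delta'$ with $m_i$ sheets, and it converges to the graph.

\noindent
The branch locus is contained in the zero set of a discriminant, which is a nonzero polynomial of bounded degree. After normalizing these polynomials and passing to a subsequence, we can assume that they converge to a nonzero polynomial. Hence the coverings are trivial over a fixed ball $D\subset\Delta'$. If $m_i\ge2$, take two points on different sheets over the centre of $D$. Their distance tends to $0$. Every path that joins them in $Y_j$ leaves $D\times\Delta''$, so its length is bounded below. This is a contradiction.
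\end{proof}

\begin{lemma}\label{fibres}
Let $X\subset\C^a\times\C^b$ be a closed set that is stable under the maps $(x,y)\mapsto(\varepsilon^2x,\varepsilon y)$, $\varepsilon>0$. If $(X,0)$ is LNE, the fibres $X_y=\{x:(x,y)\in X\}$ are uniformly LNE.
\end{lemma}

\begin{proof}
Let $x,x'\in X_y$. For small $\varepsilon$, the points $(\varepsilon^2x,\varepsilon y)$ and $(\varepsilon^2x',\varepsilon y)$ are joined in $X$ by a path of length at most $C\varepsilon^2|x-x'|$. Undoing the scaling, we get a path in $X$ from $(x,y)$ to $(x',y)$. Its two projections have lengths at most $C|x-x'|$ and $C\varepsilon|x-x'|$. As $\varepsilon\to0$, a subsequence converges to a path in $X_y$ of length at most $C|x-x'|$.
\end{proof}

\begin{remark}\label{affine}
Let $M$ be Hermitian symmetric. If the members $Y$ of a $G$-stable family of subsets of $M$ are uniformly LNE in $M$, the sets $Y\cap U$ are uniformly LNE in $U$. Indeed, a homothety brings two given points of $Y\cap U$ arbitrarily close to the origin, and near the origin the two metrics are equivalent.
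\end{remark}

\begin{lemma}\label{hilb}
Let $M$ be Hermitian symmetric. Let $\mathcal H$ be a $G$-stable projective subvariety of the Hilbert scheme of $M$, possibly reducible. If all the members of $\mathcal H$ are reduced, they are uniformly LNE.
\end{lemma}

\begin{proof}
Let $Y\in\mathcal H$. We first show that $Y\cap U$ is connected. Filter the coordinate ring $\mathcal O$ of $Y\cap U$ by the degree. The flat limit $Y_0$ of the homothetic schemes $tY$, as $t\to0$, belongs to $\mathcal H$. The coordinate ring of $Y_0\cap U$ is $\operatorname{gr}\mathcal O$, which is therefore reduced. An idempotent $e\neq0,1$ of $\mathcal O$ would have degree $k>0$. Since $e^2=e$ has degree less than $2k$, its symbol would be a nonzero nilpotent of $\operatorname{gr}\mathcal O$. Hence there is no such idempotent.

\noindent
Any two points of $M$ lie in a common translate of $U$. Hence the members of $\mathcal H$ are connected. They form a semialgebraic family, so their inner diameters are bounded by Remark \ref{diam}.

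\noindent
Suppose that the lemma fails. There are $Y_j\in\mathcal H$ and $x_j,y_j\in Y_j$ such that the ratio of the inner distance to the distance tends to infinity. Then $\dist(x_j,y_j)\to0$. Using isometries that belong to $G$, we can assume that $x_j$ is the origin of $U$. Apply Lemma \ref{split} to the family $Y\cap\BB(0,1)$, $Y\in\mathcal H$. The maps $x\mapsto(x-p_j)/r_j$ are elements $g_j$ of $G$. Hence a subsequence of $g_jY_j\cap U$ converges to a disconnected set $W$.

\noindent
Along a further subsequence, $g_jY_j$ converges to some $Y$ in $\mathcal H$. The universal family over $\mathcal H$ is proper and flat, hence also open. Therefore the sets $g_jY_j$ converge to the set $Y$, and $W=Y\cap U$ is connected. This is a contradiction.
\end{proof}

\begin{theorem}\label{free}
Let $M=G/P$ be Hermitian symmetric and let $V\subset M$ be an irreducible subvariety. The following conditions are equivalent.
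\begin{enumerate}
\item $V$ is multiplicity-free.
\item The translates $gV$, $g\in G$, are uniformly LNE in $M$.
\item The sets $gV\cap U$, for $g$ in some dense Zariski open subset of $G$, are uniformly LNE in $U$.
\end{enumerate}
When they hold, the constants can be chosen to depend only on $M$. The implication from \emph{(3)} to \emph{(1)} holds for every pure-dimensional algebraic subset $V$.
\end{theorem}

\begin{proof}
Assume (1). By Brion's theorem, $V$ degenerates flatly to a reduced Cohen--Macaulay union $S$ of Schubert varieties. This union is connected, hence pure-dimensional. So $S$ is the union of the Schubert varieties that occur in the class of $V$. Let $\mathcal H$ be the connected component of the Hilbert scheme that contains $S$. It is projective and $G$-stable, and it contains $V$.

\noindent
The non-reduced members of $\mathcal H$ form a closed $B$-stable subset. If this subset is not empty, it contains a $B$-fixed point $Y$, by Borel's fixed point theorem. The top-dimensional cycle of $Y$ is a combination of Schubert varieties and is homologous to $S$. Hence $S$ is a closed subscheme of $Y$. The two schemes have the same Hilbert polynomial, so $Y=S$, which is absurd. Now (2) follows from Lemma \ref{hilb}. There are finitely many possibilities for $S$, so the constant depends only on $M$.

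\noindent
By Remark \ref{affine}, (2) implies (3).

\noindent
Assume (3). The closure of the orbit of $V$ in the Chow variety contains a $B$-fixed cycle $\sum m_iS_i$. The $S_i$ are Schubert varieties and the $m_i$ are the nonzero coefficients of the class of $V$. This cycle is a limit of cycles $g_jV$, with $g_j$ in the given open set. Each $S_i$ meets $U$. By Lemma \ref{mult}, $m_i=1$ for all $i$.
\end{proof}

\begin{remark}\label{levi}
Let $G'$ be the semisimple subgroup of $G$ attached to a subdiagram of its Dynkin diagram. The Schubert varieties of $G'/(G'\cap P)$ are Schubert varieties of $G/P$. The inverse image in $G/B$ of a Schubert variety $X$ of $G/P$ is a Schubert variety. It is locally the product of $X$ by a manifold, so it is not LNE if $X$ is not.
\end{remark}

\begin{theorem}\label{long}
Let $G$ be simple. Let $P$ be the maximal parabolic subgroup attached to a long simple root $\alpha$ \emph{(}in types $A$, $D$ and $E$ every root is long\emph{)}. All the Schubert varieties of $G/P$ are LNE if and only if $G/P$ is Hermitian symmetric.
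\end{theorem}

\begin{proof}
The condition is sufficient by Theorem \ref{free}.

\noindent
Call $\alpha$ \emph{adjoint} if its fundamental weight is the highest root. In the numbering of Bourbaki, the adjoint roots are $\alpha_2$ in $B_n$ ($n\ge3$), $D_n$ ($n\ge4$), $E_6$ and $G_2$, the root $\alpha_1$ in $E_7$ and $F_4$, and $\alpha_8$ in $E_8$.

\noindent
Assume first that $\alpha$ is adjoint. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple of the highest root. The eigenspaces of $\operatorname{ad}h$ give a grading $\mathfrak g=\mathfrak g_{-2}\oplus\cdots\oplus\mathfrak g_2$, with $\mathfrak g_2=\C e$ and $\mathfrak g_{-2}=\C f$. The variety $G/P$ is the orbit of $[e]$ in $\PP(\mathfrak g)$. It has a chart that sends $(x,y)\in\C\times\mathfrak g_{-1}$ to the class of
\[
\exp(\operatorname{ad}y)\exp(x\operatorname{ad}f)\,e=\exp(\operatorname{ad}y)\,e-x(h+y)-x^2f.
\]
The component of this vector in $\mathfrak g_{-2}$ is $(q(y)-x^2)f$, where $q$ is the quartic form given by $24\,q(y)f=(\operatorname{ad}y)^4e$. The vanishing of this component defines a $B$-stable hyperplane section. Since the highest root is a fundamental weight, this section is the Schubert divisor $X$, with multiplicity one. In particular $q\ne0$. The fibre of $X=\{x^2=q(y)\}$ over a general $y$ consists of two points. By Lemma \ref{fibres}, $X$ is not LNE.

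\noindent
Assume now only that $G/P$ is not Hermitian symmetric, that is, that $\alpha$ has coefficient at least $2$ in the highest root. By Remark \ref{levi}, it is enough to find a subdiagram in which $\alpha$ is adjoint. Types $A$ and $C$ do not occur. In types $B_n$ and $D_n$ we have $\alpha=\alpha_k$, with $2\le k\le n-1$ and $2\le k\le n-2$ respectively, and we take $\{\alpha_{k-1},\ldots,\alpha_n\}$. In $G_2$, and for $\alpha_1$ in $F_4$, we take the whole diagram. For $\alpha_2$ in $F_4$ we take the subdiagram $B_3$. In type $E$, a vertex that is not an end of the diagram is the second vertex of a subdiagram of type $D$. The ends that occur are $\alpha_2$, the root $\alpha_1$ of $E_7$ or $E_8$, and the root $\alpha_8$ of $E_8$. They are adjoint in the subdiagrams $E_6$, $E_7$ and $E_8$ respectively.
\end{proof}

\begin{theorem}\label{classical}
Each of the following varieties contains a Schubert variety that is not LNE.
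\begin{enumerate}
\item The variety of flags $F\subset F'\subset\C^n$ with $\dim F=a$ and $\dim F'=b$, where $a$, $b-a$ and $n-b$ are at least $4$.
\item The Grassmannian of isotropic $k$-planes of the symplectic space $\C^{2n}$, where $k\ge6$ and $n-k\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Case 1: By Remark \ref{levi}, we can assume that $\C^n=\C^4\oplus\C^m\oplus\C^4$, $a=4$ and $b=4+m$, where $m\ge4$. Let $E_\bullet$ be the standard flag. A chart centred at the base point is given by matrices $x,y,z$ of sizes $4\times4$, $4\times m$ and $m\times4$:
\[
F=\{(v,zv,xv):v\in\C^4\},\quad F'=\{(v,u,(x-yz)v+yu):v\in\C^4,\ u\in\C^m\}.
\]
Let $Z$ be the set of $4\times4$ matrices whose last $2i$ rows have rank at most $i$, for $i=1,2$. Let $Z'$ be the set of those whose first $2i$ columns have rank at most $i$, for $i=1,2$. The $B$-invariant conditions
\[
\dim F\cap E_{n-2i}\ge4-i,\qquad \dim F'\cap E_{2i}\ge i,\qquad i=1,2,
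\]
read $x\in Z$ and $x-yz\in Z'$.

\noindent
We identify a $4\times4$ matrix with its graph, a point of the cell $U$ of the Grassmannian of $4$-planes $L$ of $\C^8$. Given subspaces $D_4\subset D_6$ and $D_2'\subset D_4'$ of $\C^8$, indexed by their dimensions, set
\[
\Omega=\{\dim L\cap D_{8-2i}\ge4-i,\ i=1,2\},\qquad
\Omega'=\{\dim L\cap D'_{2i}\ge i,\ i=1,2\}.
\]
These are translates of Schubert varieties, of classes $\sigma_{221}$ and $\sigma_{32}$. For the standard flag, $\Omega\cap U=Z$ and $\Omega'\cap U=Z'$. In particular $Z$ and $Z'$ are irreducible.

\noindent
Let $X^*$ be the set of $(x,y,z)$ such that $x\in Z$, $x-yz\in Z'$ and $yz$ is invertible. It is isomorphic to the product of $\{(x,x')\in Z\times Z':\det(x-x')\ne0\}$ and $\{(y,z):yz=I\}$. The first factor is not empty: take $x=\operatorname{diag}(1,1,0,0)$ and $x'=\operatorname{diag}(0,0,1,1)$. The second is an orbit of $GL_m$. Hence $X^*$ is irreducible. Since it is open in a closed $B$-stable set, its closure $X$ is a Schubert variety. In our chart, $X$ is stable under $(x,y,z)\mapsto(\varepsilon^2x,\varepsilon y,\varepsilon z)$.

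\noindent
Suppose that $X$ is LNE. By Lemma \ref{fibres}, the sets
\begin{equation}\label{fibreA}
Z\cap(Z'+q),\qquad q\in GL_4,
\end{equation}
are uniformly LNE. Take the flags $D_\bullet$ and $D'_\bullet$ in general position and set $V=\Omega\cap\Omega'$. By Kleiman's transversality theorem, $V$ is pure-dimensional and its class is $\sigma_{221}\sigma_{32}$. For $g$ in a dense Zariski open subset of $PGL_8$, the spaces $gD_4$ and $gD_4'$ are the graphs of matrices $x_0$ and $x_0'$, and $x_0'-x_0$ is invertible. For suitable unitary matrices $u_1,u_2$, the isometry $x\mapsto u_1(x-x_0)u_2$ takes $gV\cap U$ onto one of the sets (\ref{fibreA}). By Theorem \ref{free}, $V$ is multiplicity-free.

\noindent
However, the skew Schur function $s_{4321/221}$ equals $s_{21}s_1^2$, which contains $s_{32}$ twice. Hence the coefficient of $\sigma_{4321}$ in the class of $V$ is $2$. This is a contradiction.

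\medskip
\noindent
Case 2: We can assume that $k=6$. Write $\C^{2n}=\C^6\oplus\C^m\oplus\C^6$, where $m\ge6$, with the symplectic form $v^Tw'-w^Tv'+u^TJu'$ in the coordinates $(v,u,w)$. A chart centred at the base point is given by a symmetric $6\times6$ matrix $s$ and an $m\times6$ matrix $y$:
\[
F=\{(v,yv,xv):v\in\C^6\},\qquad x=s-q(y),\qquad q(y)=\tfrac12y^TJy.
\]
Let $Z$ now be the set of $6\times6$ matrices whose first $2i$ rows have rank at most $i$, for $i=1,2,3$. The $B$-invariant conditions $\dim F\cap E_{2i}^\perp\ge6-i$ read $x\in Z$. Given subspaces $D_6\subset D_8\subset D_{10}$ of $\C^{12}$, the $6$-planes $L$ such that $\dim L\cap D_{12-2i}\ge6-i$, for $i=1,2,3$, form an irreducible variety $\Omega$ of class $\sigma_{33321}$. For a suitable coordinate flag, $Z$ is an open subset of $\Omega$.

\noindent
The set of $x\in Z$ such that $x-x^T$ is invertible is not empty: take three diagonal blocks $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The pairs $(s,y)$ such that $s-q(y)\in Z$ and $q(y)$ is invertible form a bundle over this set, whose fibre is an orbit of $Sp_m$. Hence the closure of this bundle is a Schubert variety $X$. If $X$ is LNE, Lemma \ref{fibres} shows that the sets
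\begin{equation}\label{fibreC}
\{s=s^T\}\cap(Z+q),\qquad q=-q^T,\quad\det q\ne0,
\end{equation}
are uniformly LNE.

\noindent
Take $D_\bullet$ general, and let $V$ be the intersection of $\Omega$ with the Lagrangian Grassmannian of $\C^{12}$. The cell $U$ of the latter is the space of symmetric matrices. For general $g\in Sp_{12}$, the space $gD_6$ is the graph of $s_0+q_0$, where $s_0$ is symmetric and $q_0$ is skew-symmetric and invertible. For a suitable unitary matrix $u_1$, the isometry $s\mapsto u_1(s-s_0)u_1^T$ takes $gV\cap U$ onto one of the sets (\ref{fibreC}). By Theorem \ref{free}, $V$ is multiplicity-free.

\noindent
By Kleiman's theorem, the class of $V$ is the restriction of $\sigma_{33321}$. The Schubert classes of the Lagrangian Grassmannian are indexed by the strict partitions $\mu$ with $\mu_1\le6$. The coefficient of index $\mu$ in the restriction of $\sigma_\lambda$ is the coefficient of $s_\lambda$ in Schur's function $P_\mu$, and it does not change when $\lambda$ is transposed (see \cite{Pr} and \cite[III.8]{Mac}). The transpose of $33321$ is $543$. In three variables,
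\[
P_{642}=s_{21}s_{432}=(x_1x_2x_3)^2s_{21}^2.
\]
Since $s_{21}^2$ contains $s_{321}$ twice, $P_{642}$ contains $s_{543}$ twice. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor1}
Every union of Schubert varieties of a Hermitian symmetric space is LNE.
\end{corollary}

\begin{proof}
The reduced union is fixed by $B$. Hence its $G$-orbit in the Hilbert scheme is projective, and Lemma \ref{hilb} applies.
\end{proof}

\begin{corollary}\label{cor2}
There is a constant $C_n$ such that the zero set in $\C^n$ of every polynomial of degree at most one in each variable is $C_n$-LNE. In particular, the hypersurfaces defined by permanents and by Kirchhoff polynomials of graphs are LNE.
\end{corollary}

\begin{proof}
Every effective divisor of multidegree $(1,\ldots,1)$ of $(\PP^1)^n$ is reduced. Apply Lemma \ref{hilb} and Remark \ref{affine}.
\end{proof}

\begin{corollary}\label{cor3}
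Let $G$ be a simple group that is neither of type $A_n$ with $n\le10$ nor of type $C_n$ with $n\le8$. Then $G/B$ contains a Schubert variety that is not LNE.
\end{corollary}

\begin{proof}
This follows from Theorems \ref{long} and \ref{classical} and Remark \ref{levi}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMe} L. Birbrair and R. Mendes, \emph{Arc criterion of normal embedding}, Singularities and foliations. Geometry, topology and applications, Springer Proc. Math. Stat. \textbf{222} (2018), 549--553.

\bibitem{BMo} L. Birbrair and T. Mostowski, \emph{Normal embeddings of semialgebraic sets}, Michigan Math. J. \textbf{47} (2000), 125--132.

\bibitem{Br} M. Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. \textbf{331} (2003), 13--23.

\bibitem{CS} D. Cartwright and B. Sturmfels, \emph{The Hilbert scheme of the diagonal in a product of projective spaces}, Int. Math. Res. Not. (2010), 1741--1771.

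\bibitem{DT} M. Denkowski and M. Tib\u ar, \emph{Testing Lipschitz non normally embedded complex spaces}, arXiv:1703.06766.

\bibitem{FP} L. Fantini and A. Pichon, \emph{On Lipschitz normally embedded singularities}, Handbook of geometry and topology of singularities IV, Springer, 2023, 497--519.

\bibitem{FS} A. Fernandes and J. E. Sampaio, \emph{Tangent cones of Lipschitz normally embedded sets are Lipschitz normally embedded}, with an appendix by A. Pichon and W. D. Neumann, Int. Math. Res. Not. (2019), 4880--4897.

\bibitem{KKKL} K. Katz, M. Katz, D. Kerner and Y. Liokumovich, \emph{Determinantal variety and normal embedding}, J. Topol. Anal. \textbf{10} (2018), 27--34.

\bibitem{KPR} D. Kerner, H. M. Pedersen and M. A. S. Ruas, \emph{Lipschitz normal embeddings in the space of matrices}, Math. Z. \textbf{290} (2018), 485--507.

\bibitem{KP} K. Kurdyka and A. Parusi\'nski, \emph{Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture}, Adv. Stud. Pure Math. \textbf{43} (2006), 137--177.

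\bibitem{LT} L\^e D. T. and B. Teissier, \emph{Limites d'espaces tangents en g\'eom\'etrie analytique}, Comment. Math. Helv. \textbf{63} (1988), 540--578.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MS} R. Mendes and J. E. Sampaio, \emph{On the link of Lipschitz normally embedded sets}, arXiv:2101.05572.

\bibitem{NPP1} W. D. Neumann, H. M. Pedersen and A. Pichon, \emph{A characterization of Lipschitz normally embedded surface singularities}, J. London Math. Soc. \textbf{101} (2020), 612--640.

\bibitem{NPP2} W. D. Neumann, H. M. Pedersen and A. Pichon, \emph{Minimal surface singularities are Lipschitz normally embedded}, J. London Math. Soc. \textbf{101} (2020), 641--658.

\bibitem{Pr} P. Pragacz, \emph{Algebro-geometric applications of Schur $S$- and $Q$-polynomials}, Topics in invariant theory, Lecture Notes in Math. \textbf{1478}, Springer, 1991, 130--191.

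\end{thebibliography}

\end{document}
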